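\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\UN}{\mathcal{UN}}
\newcommand{\nul}{\mathcal{N}}
\newcommand{\meager}{\mathcal{M}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakd}{\mathfrak{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Miller}{\mathbb{M}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\forces}{\Vdash}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\append}{{}^\frown}
\newcommand{\seq}[1]{\langle#1\rangle}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
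\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Bor}{Bor}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\title{Universally null sets, the Miller model,\\ and the dominating number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goto found a nonmeager universally null set of cardinality $\frakc$ in the Miller model. We prove that in this model the whole Cantor space is a union of $\aleph_1$ universally null sets, and that every nonmeager set has a nonmeager universally null subset of the same cardinality. We also construct a model with the same values in Cicho\'n's diagram, including $\frakd=\frakc=\aleph_2$, whose universally null sets all have cardinality at most $\aleph_1$. Thus $\ZFC$ does not prove that there is a universally null set of cardinality $\frakd$.
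\end{abstract}

\section{Introduction}

A set $X\subseteq2^\omega$ is \emph{universally null} if every atomless finite Borel measure on $2^\omega$ vanishes on some Borel superset of $X$. We write $\UN$ for the $\sigma$-ideal of these sets, and $\nul$ and $\meager$ for the null and meager ideals. This paper concerns universally null sets of large cardinality.

In $\ZFC$ there are universally null sets of cardinality $\non(\nul)$, by Grzegorek \cite{Grz}, and of cardinality $\frakb$, by Rec\l aw's theorem on Borel well-orders \cite{Rec}. The random model has none of cardinality $\aleph_2$, by a result going back to Laver; see \cite{Mil83,LNS}. Brendle and Larson \cite{BL} obtained a nonmeager universally null set of cardinality $\cof(\meager)$ from $\min\{\frakd,\non(\nul)\}=\cof(\meager)$. They asked what happens in the Miller model, where Cicho\'n's diagram is determined by
\begin{equation}\label{eq:values}
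\non(\meager)=\non(\nul)=\aleph_1<\frakd=\frakc=\aleph_2.
\end{equation}
Goto \cite[Corollary~2.7]{Goto} answered their question by exhibiting a nonmeager universally null set of cardinality $\aleph_2$ there. It consists of the generic Miller reals together with a ground model set. In contrast, Haberl, Szewczak, and Zdomskyy \cite{HSZ} showed that this model has no universally meager or strong measure zero set of that size.

Our first result strengthens Goto's theorem. Such sets exist inside every nonmeager set of size continuum, and the covering number of $\UN$ is as small as possible.

\begin{thm*}[Theorem~\ref{thm:cover} and Corollary~\ref{cor:subsets}]
In the Miller model, $2^\omega$ is a union of $\aleph_1$ universally null sets. Every set of reals of cardinality $\frakc$ has a universally null subset of cardinality $\frakc$, and every nonmeager set has a nonmeager universally null subset of the same cardinality.
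\end{thm*}

The new step is to show that each real is sent by some ground model Borel function to a real unbounded over all stages before its appearance. We combine this with Goto's preservation theorem and his induction along the iteration.

Both arguments rest on a sequence of $\frakd$ successively unbounded reals, and such sequences exist in $\ZFC$. This suggests that there might always be a universally null set of cardinality $\frakd$, or at least that \eqref{eq:values} might suffice. Our second result refutes both statements.

\begin{thm*}[Theorem~\ref{thm:model}]
Every model of $\CH$ has a cardinal-preserving forcing extension in which \eqref{eq:values} holds and all universally null sets have cardinality at most $\aleph_1$.
\end{thm*}

This determines which entries of Cicho\'n's diagram are provably cardinalities of universally null sets (Corollary~\ref{cor:cichon}). The results quoted above decide every entry except $\frakd$.

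For the second theorem we first add a ccc forcing by countable approximations, a scheme used by Goldstern, Kellner, Shelah, and Wohofsky \cite{GKSW}. As in the random model, we apply an isomorphism of names argument to a set of size $\aleph_2$. The measure that witnesses its non-nullity is added generically, on a perfect set of mutually generic points in the manner of Mycielski \cite{Myc}. Points of the set are then made to avoid the null sets of this measure, although their coordinates lie below that of the measure. We introduce a property called tightness which allows this while keeping $\frakd$ large. It is related to Brendle's correct diagrams \cite{Bre} and to Shelah's limits of conditions along finitely additive measures \cite{She}.

Section~\ref{sec:miller} treats the Miller model. Section~\ref{sec:model}, which is independent of it, constructs the new model. Section~\ref{sec:discussion} states two questions.

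\section{Covering the reals in the Miller model}\label{sec:miller}

Let $V\models\CH$, let $\Miller_\alpha$ be the countable support iteration of Miller forcing \cite{Mil84} of length $\alpha$, and let $G$ be $\Miller_{\omega_2}$-generic. Put $V_\alpha=V[G\res\alpha]$. The Miller real $m_\alpha\in V_{\alpha+1}$ is unbounded over $V_\alpha$. Recall that $V_\alpha\models\CH$ for $\alpha<\omega_2$, that no real first appears at a stage of uncountable cofinality, and that tails of the iteration are again Miller iterations.

\begin{fact}\label{fact:preservation}
A countable support iteration of Miller forcing of length at most $\omega_2$
\begin{enumerate}
\item keeps every universally null set of its ground model universally null \cite[Corollary~2.5]{Goto};
\item keeps every nonmeager set of its ground model nonmeager \cite[Theorem~10(3)]{Bar}, and therefore adds no dominating real.
\end{enumerate}
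\end{fact}

We use the following Axiom~A structure. Enumerate $\omega^{<\omega}$ so that $\sigma$ precedes $\sigma\append0$ and $\sigma\append i$ precedes $\sigma\append(i+1)$. This induces an enumeration of the splitting nodes of each Miller tree. Write $S\le_nT$ if $S\subseteq T$ and the first $n+1$ splitting nodes agree. For finite $F\subseteq\alpha$, write $q\le_{F,n}p$ if $q\le p$ and $q\res\xi\forces q(\xi)\le_np(\xi)$ for all $\xi\in F$.

Two standard properties will be needed \cite[Section~7]{Bau}. \emph{Fusion:} if $p_{j+1}\le_{F_j,n+j}p_j$ and the sets $F_j$ increase and cover all the supports, then some $q$ satisfies $q\le_{F_j,n+j}p_j$ for all $j$. \emph{Countable covering:} a name for an element of $V$ can be forced into a countable set from $V$ by a $\le_{F,n}$-extension. We use the latter without comment to bound the support of a name for a tail condition.

\subsection{Lemmas}

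The first lemma is Laver's counting argument \cite{Lav}, for Miller trees.

\begin{lem}\label{lem:finite}
If $p\in\Miller_\alpha$ forces $\dot a\in A$ and $A$ is finite, then for all $F,n$ there are $q\le_{F,n}p$ and $B\subseteq A$ with $|B|\le(n+1)^{|F|}$ and $q\forces\dot a\in B$.
\end{lem}
\begin{proof}
Consider first a single tree $T$. We can decide $\dot a$ without changing the stem: decide it above each immediate successor of the stem, and keep infinitely many successors giving the same value. Now divide $T$ into $n+1$ subtrees. Their stems are the first $n+1$ splitting nodes, and at each stem we omit the successors leading to others of these nodes. Decide $\dot a$ on each subtree without changing its stem. The union is a $\le_n$-extension leaving at most $n+1$ values.

For the iteration, use induction on $|F|$. The case $F=\emptyset$ is clear. Let $\xi=\max F$. Strengthen the coordinates above $\xi$ so that $\dot a$ is decided in $V_{\xi+1}$, and apply the preceding paragraph at $\xi$. This gives an $\Miller_\xi$-name for a member of the finite set $[A]^{\le n+1}$ containing $\dot a$. Apply the induction hypothesis to that name.
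\end{proof}

\begin{lem}\label{lem:thin}
Suppose $p\in\Miller_\alpha$ forces that $\seq{\dot y_k:k\in\omega}$ is a sequence of distinct points of $2^\omega$ converging to $\dot y$. For all $F,n$ there are $q\le_{F,n}p$ and a closed set $L$ coded in $V$ such that
\[
q\forces\dot y\in L\ \text{ and }\ \exists^\infty k\ \dot y_k\notin L.
\]
\end{lem}
\begin{proof}
Put $N_j=(n+j+1)^{|F|+j}$. Let $\dot g(j)$ be the least length at which $\dot y_j,\ldots,\dot y_{j+N_j}$ have distinct initial segments. Since no dominating real is added, some ground model function exceeds $\dot g$ infinitely often. Cover the possibilities for this function by a countable set, and let $l\in V$ eventually dominate its members. We obtain $p_0\le_{F,n}p$ forcing $\dot g(j)\le l(j)$ for infinitely many $j$.

By Lemma~\ref{lem:finite}, there is a fusion sequence $p_{j+1}\le_{F_j,n+j}p_j$ with $F_0=F$ and $|F_j|\le|F|+j$, together with sets $S_j\subseteq2^{l(j)}$ of size at most $N_j$, such that $p_{j+1}\forces\dot y\res l(j)\in S_j$. Let $q$ be its fusion and put
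\[
L=\{z\in2^\omega:\forall j\ z\res l(j)\in S_j\}.
\]
Whenever $g(j)\le l(j)$, one of $y_j,\ldots,y_{j+N_j}$ lies outside $L$.
\end{proof}

For closed $L\subseteq2^\omega$, let $e_L(x)$ be the least $l$ with $[x\res l]\cap L=\emptyset$, and let $e_L(x)=0$ if $x\in L$. This function is locally constant outside $L$. It tends to infinity along any sequence outside $L$ that converges to a point of $L$. A sequence $\vec L=\seq{L_n:n\in\omega}$ of closed sets gives a Borel map
\[
e_{\vec L}:2^\omega\to\omega^\omega,\qquad e_{\vec L}(x)(n)=e_{L_n}(x).
\]

\begin{lem}\label{lem:unbounded}
If $x\in2^\omega$ first appears in $V_\alpha$, then there is $\vec L\in V$ such that $e_{\vec L}(x)$ is unbounded over $V_\beta$ for every $\beta<\alpha$.
\end{lem}
\begin{proof}
The case $\alpha=0$ is vacuous. Call $y$ an \emph{interpretation} of $\dot x$ below a condition if, for each $l$, some extension of the condition forces $y\res l\subseteq\dot x$. A name for a new real has infinitely many interpretations below every condition.

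Suppose $\alpha=\beta+1$. Work in $V_\beta$, with a Miller tree $T$ forcing that $\dot x$ is new. Let $s$ be its stem. For the immediate successors $t$ of $s$, choose distinct interpretations $y_t$ below the cones $T_t$. Pass to a convergent subsequence. By Lemma~\ref{lem:thin} and genericity, a closed set $L^s$ coded in $V$ contains the limit and omits infinitely many of these $y_t$. Keep only those successors, and shrink each $T_t$ to force $e_{L^s}(\dot x)=e_{L^s}(y_t)$.

Repeat this at the stems of the shrunken cones, and so on. We obtain $T'\le T$ such that, at each splitting node $s$, the successor cones decide $e_{L^s}(\dot x)$ with values tending to infinity. By properness of $\Miller_\beta$, some $\vec L\in V$ lists all the sets $L^s$. Given $T''\le T'$ and $g\in\omega^\omega\cap V_\beta$, take a splitting node $s$ of $T''$ and $n$ with $L^s=L_n$. A successor cone of $s$ in $T''$ forces $e_{\vec L}(\dot x)(n)>g(n)$. Hence $T'$ forces that $e_{\vec L}(\dot x)$ is unbounded over $V_\beta$.

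Otherwise $\alpha$ is the supremum of an increasing sequence $\seq{\beta_n:n\in\omega}\in V$. Work in $V$, below any $p_0\in\Miller_\alpha$ forcing that $\dot x$ first appears at $\alpha$. We build a fusion sequence. Given $p_n$ and $F_n$, choose $\xi<\alpha$ above $\beta_n$ and $F_n$. In $V_\xi$, take a convergent sequence of distinct interpretations $y_k$ of $\dot x$ below $p_n\res[\xi,\alpha)$. Lemma~\ref{lem:thin}, applied to names for them, gives $q\le_{F_n,n}p_n\res\xi$ and $L_n\in V$. Below $q$, choose in $V_\xi$ some $y_k\notin L_n$ with $e_{L_n}(y_k)>\max_{i\le n}m_{\beta_i}(n)$, and strengthen the tail to force $e_{L_n}(\dot x)=e_{L_n}(y_k)$. This defines $p_{n+1}\le_{F_n,n}p_n$. The fusion forces $m_{\beta_i}\le^*e_{\vec L}(\dot x)$ for every $i$.
\end{proof}

\subsection{Conclusion}

\begin{thm}\label{thm:cover}
In the Miller model, $\cov(\UN)=\aleph_1$.
\end{thm}
\begin{proof}
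In $V$, choose for each $\alpha<\omega_2$ an $\Miller_\alpha$-name for an enumeration $\seq{x_{\alpha,i}:i<\omega_1}$ of $2^\omega\cap V_\alpha$. For $\vec L\in V$, $i<\omega_1$, and $\gamma\le\omega_2$, put
\[
X^\gamma_{\vec L,i}=\{x_{\alpha,i}:\alpha<\gamma\text{ and }e_{\vec L}(x_{\alpha,i})\text{ is unbounded over }V_\beta\text{ for all }\beta<\alpha\}.
\]
This set belongs to $V_\gamma$. By Lemma~\ref{lem:unbounded}, the $\aleph_1$ sets $X^{\omega_2}_{\vec L,i}$ cover $2^\omega$.

Fix $\vec L$ and $i$ and omit them from the notation. Following the proof of \cite[Theorem~2.6]{Goto}, we show by induction that $X^\gamma$ is universally null in $V_\gamma$. At stage $\gamma$, every $X^\beta$ with $\beta<\gamma$ is still universally null by Fact~\ref{fact:preservation}(1). A successor stage adds at most one point, and at a limit of countable cofinality we take a countable union. So suppose $\cf(\gamma)>\omega$, and let $\mu\in V_\gamma$ be an atomless Borel probability measure. It is coded in some $V_\beta$ with $\beta<\gamma$. The Borel--Cantelli lemma gives $g\in V_\beta$ such that $e_{\vec L}(x)\le^*g$ for $\mu$-almost all $x$. No member of $X^\gamma\setminus X^{\beta+1}$ satisfies this inequality. Hence $X^\gamma$ is $\mu$-null.
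\end{proof}

\begin{cor}\label{cor:subsets}
In the Miller model, every $A\subseteq2^\omega$ of cardinality $\aleph_2$ has a universally null subset of cardinality $\aleph_2$. Every nonmeager $A\subseteq2^\omega$ has a nonmeager universally null subset of cardinality $|A|$.
\end{cor}
\begin{proof}
The first statement follows from Theorem~\ref{thm:cover} by counting. For the second, let $F$ assign to each code of a meager Borel set a point of $A$ outside that set. By the usual closure argument, using the $\aleph_2$-chain condition and $\CH$ in the intermediate models, $F\res V_\alpha\in V_\alpha$ for some $\alpha<\omega_2$. The range of this restriction is nonmeager in $V_\alpha$, so by $\CH$ it contains a Luzin set $Y$ there. A Luzin set is nonmeager and universally null, and $Y$ keeps both properties by Fact~\ref{fact:preservation}. If $|A|=\aleph_1$, take $Y$. Otherwise add to $Y$ the set given by the first statement.
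\end{proof}

\section{A model without universally null sets of size \texorpdfstring{$\frakd$}{d}}\label{sec:model}

We force a ccc algebra whose generic object has coordinates indexed by ordinals below $\omega_2$. A coordinate $\gamma$ carries a continuous function $x_\gamma$, whose values are themselves blocks of coordinates. Given $\aleph_1$ isomorphic names on blocks converging to $\gamma$, we let $x_\gamma$ parametrize a perfect set of generic values of the block. Later, to defeat a proposed null set, we set an unused block equal to $x_\gamma(t)$ for a random $t$.

To keep $\frakd$ large, $x_\gamma$ must remain unbounded over the lower coordinates after any number of such insertions. The same must hold for the functions inside the inserted blocks. We therefore keep track of all finite configurations obtained by repeated random sampling.

\subsection{Good ideals}

In this section an \emph{ideal} on a Polish space $Z$ is a proper $\sigma$-ideal $\cI$ of Borel sets such that $\Bor(Z)/\cI$ is ccc. Its members are \emph{small}, and other Borel sets are \emph{positive}. Inclusions between Borel sets are understood modulo small sets. A subfamily of an algebra of sets is \emph{dense} if each positive member of the algebra contains a positive member of the subfamily. We call $\cI$ \emph{countably based} if $\Bor(Z)$ has a countable dense subfamily.

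The \emph{law} of a name for a point of $Z$, in a ccc forcing, is the ideal of Borel sets that the point is forced to avoid. It is countably based if the forcing has a countable dense subset. For an ideal on a product, the law of a restriction of the generic point is called a \emph{marginal}. Its quotient algebra is a complete subalgebra of the original one. We identify a subset of a subproduct with its preimage, and write $[\varphi]$ for the set of points satisfying $\varphi$.

Let $\Omega=2^\omega\setminus\{\bar0\}$, a locally compact space. Write $\lambda$ for the usual measure on $\Omega$ and for its powers. A \emph{cylinder} is a set $[\sigma]\cap\Omega$ with $\sigma\in2^{<\omega}$.

By recursion on rank, a \emph{pattern} is a function from a countable ordinal to patterns; the empty function is one. There are at most $\frakc$ patterns. A \emph{template} is a function from a countable subset of $\omega_2$ to patterns. To a template $a$ we associate recursively the Polish space
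\[
Z_a=\prod_{\delta\in\dom a}\bigl(2^\omega\times C(\Omega,Z_{a(\delta)})\bigr),
\]
using the compact-open topology. For $x\in Z_a$, let $x_\delta$ be the continuous function at coordinate $\delta$. If $a(\delta)$ is empty, this coordinate is just a point of $2^\omega$. Let $\bar a$ be the pattern obtained by collapsing $\dom a$, and identify $Z_a$ with $Z_{\bar a}$. Write $a<b$ if all of $\dom a$ lies below all of $\dom b$.

Adjoin to $Z_a$ variables $t_{i,j}\in\Omega$ for $i\ge1$ and $j\ge0$, obtaining a space $\hat Z_a$. An ideal $\cI$ on $Z_a$ extends to $\hat Z_a$: a Borel set $B$ is small if $\{x:\lambda(B_x)>0\}\in\cI$. This corresponds to following $\Bor(Z_a)/\cI$ by random forcing, so the extension is ccc.

A \emph{path} of $a$ is a sequence $s=(\delta_1,\ldots,\delta_k)$ with $k\ge1$, $\delta_1\in\dom a$, $\delta_2\in\dom a(\delta_1)$, $\delta_3\in\dom a(\delta_1)(\delta_2)$, and so on. There are countably many paths. A path determines Borel functions on $\hat Z_a$ by
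\[
x^0=x,\qquad z_{i,j}=(x^{i-1})_{\delta_i}(t_{i,j}),\qquad x^i=z_{i,0}\qquad(1\le i\le k).
\]
Call $\{(i,j):j\ge1\}$ \emph{row} $i$, and let $W_k$ be the union of rows $1,\ldots,k$. The letters $I,J,K,L$ denote finite subsets of $W_k$. Define $\sigma$-algebras on $\hat Z_a$ by
\begin{align*}
\cE_{s,J}&=\sigma\bigl(x^{i-1}\res\delta_i\ (1\le i\le k);\ z_w\ (w\in J)\bigr)&&(J\subseteq W_k),\\
\cH_{s,J}&=\sigma\bigl(\cE_{s,J};\ x^{k-1}\bigr)&&(J\subseteq W_{k-1}).
\end{align*}
Permuting variables preserves smallness. If $k=1$, then $\cH_{s,\emptyset}=\Bor(Z_a)$. If $k>1$ and $w\notin J$ is in row $k-1$, then
\begin{equation}\label{eq:rename}
\cH_{s,J}\text{ is }\cE_{s\res(k-1),\,J\cup\{w\}}\text{ with }t_w\text{ renamed }t_{k-1,0}.
\end{equation}

A \emph{box} for $s$ is a family $C=\seq{C_w:w\in I}$ of disjoint cylinders, with $I$ contained in row $k$. It is \emph{$\varepsilon$-fine} if each cylinder has measure less than $\varepsilon$ and their union has measure greater than $1-\varepsilon$. For Borel $v\subseteq\hat Z_a$, let $\lambda_C(v)$ be the average of the indicator of $v$ over $(t_w)_{w\in I}\in\prod_wC_w$. This is a function of $x$ and the remaining variables. For the empty box it is the indicator of $v$.

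\begin{defi}\label{def:good}
Fix an ideal on $Z_a$ and a path $s$ of length $k$. A \emph{request} is a triple $(p,K,J)$ of one of two types:
\begin{enumerate}
\item[(I)] $J\subseteq K\subseteq W_k$ and $p\in\cE_{s,K}$;
\item[(II)] $J=K\subseteq W_{k-1}$ and $p\in\cH_{s,J}$.
\end{enumerate}
Let $C$ be a box with index set $I$; in type (I) we require it to be empty. A set $u\in\cE_{s,J\cup I}$ is \emph{tight} for $p$ if
\begin{equation}\label{eq:tight}
p\cap[\lambda_C(v)>1-\eta]\text{ is positive}
\end{equation}
whenever $0<\eta<1$, $L\supseteq J\cup I$, $L\cap K=J$, and $v\in\cE_{s,L}$ is a positive subset of $u$. We call such a $v$ a \emph{test}. If $u$ is tight, the tuple $(s,p,K,J,C,u)$ is a \emph{promise} of the ideal.

The path is \emph{good} if the following hold for all requests with $p$ positive. In type (I) there is a positive tight set. In type (II), for every $\varepsilon>0$, there is a positive tight set for some $\varepsilon$-fine box. The ideal is \emph{good} if all paths are good.
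\end{defi}

Type (I) expresses an independence of different samples. Type (II) says that the function being sampled can be made to concentrate, on each cylinder of a box, as sharply as any test demands. By testing $u\setminus e$, we see that
\begin{equation}\label{eq:below}
\text{if $u$ is tight for $p$ and $p\subseteq e\in\cE_{s,J}$, then $u\subseteq e$.}
\end{equation}
A promise makes sense for any larger template, but may then have more tests, since $x\res\delta_1$ may have more coordinates.

\subsection{Lemmas}

\begin{lem}\label{lem:local}
Let $a_0$ be an initial segment of $a$, let $s$ be a path of $a_0$, and let $\cI$ be an ideal on $Z_a$. Then $s$ is good for $\cI$ if and only if it is good for the marginal on $Z_{a_0}$.
\end{lem}
\begin{proof}
The tests are the same. So are the requests, except in type (II) when $s$ has length one. In that case replace $p$ by the least set depending on $x\res a_0$ that contains it. This does not affect \eqref{eq:tight}.
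\end{proof}

The next lemma lets us check goodness on generating algebras.

\begin{lem}\label{lem:dense}
Fix an ideal and a path $s$. Let $\cD_J$ be algebras of sets generating the $\sigma$-algebras $\cE_{s,J}$, increasing with $J$, and respected by permutations within rows. Call $u\in\cD_{J\cup I}$ \emph{weakly tight} if \eqref{eq:tight} holds for tests in the algebras $\cD_L$. Suppose the definition of goodness holds with weakly tight sets for all $p\in\cD_K$ in type (I), and for a dense family of $p$ in each $\cH_{s,J}$ in type (II). Then each $\cD_J$ is dense in $\cE_{s,J}$. Consequently weakly tight sets are tight, and $s$ is good.
\end{lem}
\begin{proof}
Let $O\subseteq\cD_J$ be countable and predense in $\cD_J$, and let $N$ be the complement of $\bigcup O$. It suffices to show that $N$ is small. Indeed, by the ccc, the countable unions of members of $\cD_J$ are then closed under complements modulo small sets, and so they exhaust $\cE_{s,J}$. Note that, by type (I), $O$ is predense in every $\cD_K$ with $K\supseteq J$.

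Let $k$ be the length of $s$, and put $J^-=J\cap W_{k-1}$, $J^+=J\setminus J^-$, and $n=|J^+|$. Integrating the indicator of $N$ over the variables in $J^+$ gives an $\cH_{s,J^-}$-measurable function $\nu$. Suppose $N$ is positive. Then $[\nu>\rho]$ is positive for some $\rho>0$. Choose $\varepsilon\in(0,1)$ with $(1+n+n^2)\varepsilon<\rho$. There are a positive $p\subseteq[\nu>\rho]$, an $\varepsilon$-fine box $C$, and a positive $u\in\cD_{J^-\cup I}$ weakly tight for $p$.

For each injection $\iota:J^+\to I$, renaming variables gives a copy $O_\iota$ of $O$ that is predense in $\cD_{J^-\cup I}$. By finitely many intersections, find a positive $v\subseteq u$ in $\cD_{J^-\cup I}$ contained in a member of each $O_\iota$. Take a point of $[\nu>\rho]\cap[\lambda_C(v)>1-\varepsilon]$. At this point, the section of $N$ has relative measure less than $\varepsilon$ in each product $\prod_{w\in J^+}C_{\iota(w)}$. These products are disjoint, and cover $\Omega^{J^+}$ up to measure $n\varepsilon+n^2\varepsilon$. Hence $\nu<\rho$ there, a contradiction.
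\end{proof}

We always apply this lemma by induction on the length of $s$. For longer paths, \eqref{eq:rename} and the induction hypothesis supply the dense family in $\cH_{s,J}$.

\begin{lem}\label{lem:hull}
Let $\cI$ be a good ideal on $Z_a$, and let $M\ni a,\cI$ be a countable elementary submodel of a large $H(\chi)$. There is a countably based good ideal $\cI^M$ on $Z_a$ such that:
\begin{enumerate}
\item the two ideals agree on Borel subsets of $\hat Z_a$ in $M$, and the promises of $\cI$ that lie in $M$ are promises of $\cI^M$;
\item for $\cI^M$, the sets in $M$ are dense in each $\cE_{s,J}$ and each $\cH_{s,J}$;
\item if $a_0\subseteq a$ is in $M$ and the marginal of $\cI$ on $Z_{a_0}$ is countably based, then $\cI^M$ has the same marginal.
\end{enumerate}
\end{lem}
\begin{proof}
Force with the countable poset of positive subsets of $Z_a$ that belong to $M$. The generic filter is $M$-generic for $\Bor(Z_a)/\cI$. It therefore determines a point which lies in a Borel set from $M$ exactly when that set is in the filter. Let $\cI^M$ be the law of this point. The ideals agree on $\Bor(Z_a)\cap M$, hence also on $\Bor(\hat Z_a)\cap M$, and the sets in $M$ are dense in $\Bor(Z_a)$ for $\cI^M$. By elementarity, Lemma~\ref{lem:dense} applies to $\cD_J=\cE_{s,J}\cap M$. This proves goodness, (1), and (2).

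In (3), $M$ contains a dense subfamily of the marginal algebra and is closed under projection to that algebra. The generic filter therefore induces a $V$-generic filter on the marginal algebra, and any given condition can belong to it.
\end{proof}

Taking $a_0=a$ shows that, for a countably based good ideal, all the algebras $\cE_{s,J}$ and $\cH_{s,J}$ have countable dense subfamilies.

Now let $r<b_0<b_1$ be consecutive parts of a template. Let $\cI_0,\cI_1$ be countably based ideals on $Z_{r\cup b_0},Z_{r\cup b_1}$ with the same marginal on $Z_r$. Write $\pi A$ for the least set depending on $y=x\res r$ that contains $A$. The \emph{product over $r$} is the law obtained by adding $y$ and then forcing with the product of the two quotient forcings. It is countably based. The sets $A_0\cap A_1$, for Borel $A_i\subseteq Z_{r\cup b_i}$, are dense, and such a set is positive exactly when $\pi A_0\cap\pi A_1$ is. Taking $A_1=\{x:\lambda(v_x)>0\}$, we get
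\begin{equation}\label{eq:product}
A\cap v\text{ is positive}\quad\Longleftrightarrow\quad\pi A\cap v\text{ is positive}
\end{equation}
for Borel $A\subseteq Z_{r\cup b_0}$ and $v\subseteq\hat Z_{r\cup b_1}$. Products of finitely many factors are defined in the same way.

\begin{lem}\label{lem:product}
Suppose $\cI_1$ is good, and let $s$ be a path starting in $b_1$. The following hold in the product.
\begin{enumerate}
\item The \emph{rectangles} $A\cap v$, with $A\subseteq Z_{r\cup b_0}$ Borel and $v$ in the corresponding algebra for $r\cup b_1$, are dense in each $\cE_{s,J}$ and each $\cH_{s,J}$.
\item If $u$ is tight for $p$ with respect to $\cI_1$, then $A\cap u$ is tight for $A\cap p$.
\end{enumerate}
If $\cI_0$ is also good, then the product is good and has all the promises of both factors.
\end{lem}
\begin{proof}
Let $\cD_J$ consist of the finite unions of rectangles. We first prove (2) for weak tightness. Let $A'\cap v$ be a positive rectangle testing $A\cap u$. We may assume $A'\subseteq A$ and $v\subseteq u\cap\pi A'$. The set $p\cap[\lambda_C(v)>1-\eta]$ is positive and contained in $\pi A'$. By \eqref{eq:product} it has positive intersection with $A'$, and on $A'$ we have $\lambda_C(A'\cap v)=\lambda_C(v)$.

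Given a positive rectangle $A\cap p$, we may assume $p\subseteq\pi A$. If $u$ is positive and tight for $p$, then $u\subseteq\pi A$ by \eqref{eq:below}, so $A\cap u$ is positive. Lemma~\ref{lem:dense} now gives (1), (2), and goodness of $s$. Paths starting in $r\cup b_0$ acquire no new tests, and Lemma~\ref{lem:local} applies to them.
\end{proof}

For the template $\{(\xi,\emptyset)\}$, the meager ideal on $2^\omega$ is good, since all its algebras $\cE_{s,J}$ are trivial. Hence we can \emph{add a Cohen coordinate} at any unused $\xi$ to a countably based good ideal, keeping goodness and all promises. To do so, take the product of the marginal below $\xi$ with the meager ideal over the empty template. Then take the product with the original ideal over its part below $\xi$.

\begin{lem}\label{lem:create}
Let $\cI$ be a countably based good ideal on $Z_{r\cup b}$, where $r<b$, and let $\gamma$ lie above $\dom r$. There is a countably based good ideal $\cJ$ for the template $r\cup\{(\gamma,\bar b)\}$ with the following properties, where $y=x\res r$.
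\begin{enumerate}
\item For random $(t_1,\ldots,t_n)$, the law of $(y,x_\gamma(t_1),\ldots,x_\gamma(t_n))$ is the product of $n$ copies of $\cI$ over $r$.
\item Each promise of $\cI$ for a path $s$ starting in $b$ becomes a promise of $\cJ$ for $\gamma\append s$, on replacing $x\res b$ by $x^1$ and increasing the first index of each variable by one.
\item If the two copies of $x\res b$ are forced to differ in the product of two copies of $\cI$, then $x_\gamma$ is forced to be injective.
\end{enumerate}
\end{lem}
\begin{proof}
In $V[y]$, let $Q$ be a countable dense part of the quotient forcing, with generic point $\dot z\in Z_b$. Force with the functions $\kappa:2^l\setminus\{0^l\}\to Q$, where $l\in\omega$. An extension $\kappa'$ of $\kappa$ has level $l'\ge l$ and satisfies $\kappa'(\sigma)\le\kappa(\sigma\res l)$ whenever $\sigma\res l\ne0^l$. Thus an extension may assign arbitrary conditions to any finite number of \emph{fresh} cylinders inside $[0^l]$.

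For each $t\in\Omega$, the conditions assigned by the generic to initial segments of $t$ generate a filter on $Q$. Given a dense open subset of $Q^n$, any $\kappa$ can be extended, at an arbitrarily high level, so that the values at any $n$ distinct nodes form a member of it. Hence any distinct $t_1,\ldots,t_n$, even in a further extension, give a $Q^n$-generic filter over $V[y]$. Let $x_\gamma(t)$ be the resulting value of $\dot z$. This function is continuous, since densely often all values of $\kappa$ decide $\dot z$ to a prescribed accuracy. Set the $2^\omega$-component at $\gamma$ equal to $\bar0$, and let $\cJ$ be the resulting law. Mutual genericity gives (3). It also gives (1), because fresh cylinders allow any condition of $Q^n$ to be realized on a set of positive measure.

We check goodness. Paths in $r$ are covered by Lemma~\ref{lem:local}. For the path $(\gamma)$, a positive request of type (I) contains, by (1), a positive set $A\cap A'$, where $A$ depends on $y$ and the samples indexed by $J$, and $A'$ on $y$ and those indexed by $K\setminus J$. Then $A\cap\pi A'$ is positive and tight.

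For a positive request $p$ of type (II), take a condition $(e,\kappa)$ of the two-step forcing that forces the generic point into $p$. We may assume that $\kappa$ is decided, with level $l$ satisfying $2^{-l}<\varepsilon$, and we regard its values as Borel subsets of $Z_{r\cup b}$. The cylinders given by $\dom\kappa$ form an $\varepsilon$-fine box $C$, with indices $w_\sigma$. By (1), the set
\[
u=e\cap\bigcap_{\sigma\in\dom\kappa}[(y,z_{w_\sigma})\in\kappa(\sigma)]
\]
is positive, and each test $v\subseteq u$ contains a condition of the product forcing below $u$. Strengthen $e$ and the values of $\kappa$ accordingly, using fresh cylinders for the indices in $L\setminus I$. This forces $\lambda_C(v)=1$ for almost all values of the remaining variables in those cylinders. So $u$ is tight.

Finally, consider $\gamma\append s$. By (1), finitely many samples from row $1$ act as the first factor in Lemma~\ref{lem:product}, and $x^1$ acts as the second. Part (2) of that lemma, with $A$ the whole space, proves (2). By part (1) of that lemma, a positive request contains a positive set $A\cap A'\cap p$. Here $p\subseteq\pi A\cap\pi A'$ is a request for $s$, and $A,A'$ depend on $y$ and the row $1$ samples indexed by $J$ and $K\setminus J$, respectively. Choose a positive $u$ tight for $p$, with an $\varepsilon$-fine box in type (II). Then $A\cap u$ is positive, and it is tight for $A\cap p$ by Lemma~\ref{lem:product}. No test involves the samples indexed by $K\setminus J$. By \eqref{eq:product}, $A\cap u$ is therefore tight for $A\cap A'\cap p$ as well.
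\end{proof}

Fix $s,K,J,C$ and a type. Countable unions of tight sets are tight, so by the ccc there is a largest set $\tau(p)$ tight for $p$. It is monotone in $p$.

\begin{lem}\label{lem:additive}
For a good ideal, $\tau(p_1\cup p_2)=\tau(p_1)\cup\tau(p_2)$.
\end{lem}
\begin{proof}
Suppose $u=\tau(p_1\cup p_2)\setminus(\tau(p_1)\cup\tau(p_2))$ is positive. Some test $v_1\subseteq u$ in $\cE_{s,L_1}$ and some $\eta_1$ violate \eqref{eq:tight} for $p_1$. Let $u_1$ be positive and tight for the type (I) request $(v_1,L_1,J\cup I)$. Then $u_1\subseteq u$ by \eqref{eq:below}. So some test $v_2\subseteq u_1$ in $\cE_{s,L_2}$ and some $\eta_2$ violate \eqref{eq:tight} for $p_2$. By a permutation within rows that fixes $K\cup I$ pointwise, we may assume $L_1\cap L_2=J\cup I$. The choice of $u_1$ makes $v_1\cap v_2$ positive. This test and $\min\{\eta_1,\eta_2\}$ violate \eqref{eq:tight} for $p_1\cup p_2$, a contradiction.
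\end{proof}

We can now insert a random value of $x_\gamma$ below $\gamma$.

\begin{lem}\label{lem:insert}
Let $\cI$ be a good ideal on $Z_a$ which forces $x_\gamma$ to be injective. Let $b$ be a template with $\bar b=a(\gamma)$, $a\res\gamma<b$, and $\dom b\subseteq\gamma$. Let $\cI^+$ be the law of
\[
x\cup x_\gamma(t)\in Z_{a\cup b},
\]
where $x$ is generic for $\cI$ and $t$ is random over $V[x]$. Then $\cI^+$ is good and has all the promises of $\cI$. Moreover, each promise of $\cI$ for $\gamma\append s$ with $K$ disjoint from row $1$ becomes a promise of $\cI^+$ for the path $s$ starting in $b$, on reversing the translation in Lemma~\ref{lem:create}(2).
\end{lem}
\begin{proof}
By injectivity, $t$ is a Borel function of $x_\gamma$ and $x_\gamma(t)$. So we may work on $Z_a\times\Omega$, with $t$ as one more random variable. Superscripts $+$ denote the algebras for $a\cup b$. For a cylinder $D$, let $\lambda^t_D$ denote averaging over $t\in D$.

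Given a positive request $p^+$, choose $\theta>0$ so that the first of the sets
\[
p=[\lambda^t_\Omega(p^+)>2\theta],\qquad p_D=[\lambda^t_D(p^+)>\theta]
\]
is positive. If $\mathcal S$ is a finite family of disjoint cylinders of total measure at least $1-\theta$, then
\begin{equation}\label{eq:cover}
p\subseteq\bigcup_{D\in\mathcal S}p_D.
\end{equation}
We distinguish cases by the first entry $\delta_1$ of the path $s$.

\emph{Case 1: $\delta_1\in\dom(a\res\gamma)$.} There are no new tests, and Lemma~\ref{lem:local} applies.

\emph{Case 2: $\delta_1\in\dom b$.} By Lemma~\ref{lem:local}, we may restrict to the initial segment $(a\res\gamma)\cup b$. Increase the first index of each variable by one and rename $t$ as $t_{1,0}$. The requests and tests for $s$ become the requests and tests for $\gamma\append s$ that do not use row $1$. This proves goodness of $s$ and the last assertion of the lemma.

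\emph{Case 3: $\delta_1=\gamma$.} Reindex row $1$ so that it includes $t$, say as $t_*$. Then $\cE^+_{s,J}$ becomes $\cE_{s,J\cup\{*\}}$. The new tests of an old promise are thus old tests with one additional sample, so promises persist. If $s$ has length greater than one, then also $\cH^+_{s,J}$ becomes $\cH_{s,J\cup\{*\}}$. Hence all new requests are old ones, with $*$ added to $J$ and $K$, except those of type (II) for $s=(\gamma)$.

Let $p^+$ be such a request, and let $\varepsilon>0$. Choose a $\min\{\theta,\varepsilon/2\}$-fine box $C$ for which $\tau(p)$ is positive. By \eqref{eq:cover} and Lemma~\ref{lem:additive}, $u=\tau(p_D)$ is positive for some cylinder $D$ of $C$. We may assume that $D$ has index $*$. Removing $D$ leaves an $\varepsilon$-fine box $C'$. For a test $v\subseteq u$, the set $p_D\cap[\lambda_C(v)>1-\theta\eta]$ is positive. At each of its points, Markov's inequality shows that $\lambda_{C'}(v)\le1-\eta$ holds for less than a proportion $\theta$ of the $t\in D$. On the other hand, $p^+$ contains more than a proportion $\theta$. So $p^+\cap[\lambda_{C'}(v)>1-\eta]$ is positive, and $u$ is tight for $p^+$ and $C'$.

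\emph{Case 4: $\delta_1>\gamma$.} Now $t$ can be recovered from the coordinates below $\delta_1$, so
\[
\cE^+_{s,J}=\cE_{s,J}\otimes\Bor(\Omega),\qquad\cH^+_{s,J}=\cH_{s,J}\otimes\Bor(\Omega).
\]
Thus $p$ and the $p_D$ are old requests of the same type as $p^+$. Choose $C$, empty or $\varepsilon$-fine as required, with $\tau(p)$ positive. Put
\[
u^+=\{(\zeta,t)\in\hat Z_a\times\Omega:\zeta\in\tau(p_D)\text{ for infinitely many cylinders }D\ni t\}.
\]
By \eqref{eq:cover} and Lemma~\ref{lem:additive}, $\tau(p)\subseteq\bigcup_{D\in\mathcal S}\tau(p_D)$ for each of the countably many families $\mathcal S$ above. Hence, for all $\zeta\in\tau(p)$ outside a small set and all $n$, the cylinders $D$ of level $n$ with $\zeta\in\tau(p_D)$ have total measure greater than $\theta$. The section of $u^+$ at such a $\zeta$ has measure at least $\theta$. So $u^+$ is positive.

Let $v^+\subseteq u^+$ be a test, and put $\rho=\theta\eta/2$. By the Lebesgue density theorem and the definition of $u^+$, there is a cylinder $D$ for which
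\[
v=\tau(p_D)\cap[\lambda^t_D(v^+)>1-\rho]
\]
is positive. This is an old test, so $p_D\cap[\lambda_C(v)>1-\rho]$ is positive. At each of its points, the average of $\lambda_C(v^+)$ over $t\in D$ exceeds $1-2\rho=1-\theta\eta$. Markov's inequality shows, as in Case~3, that $p^+\cap[\lambda_C(v^+)>1-\eta]$ is positive. Thus $u^+$ is tight for $p^+$.

If $p^+$ does not depend on $t$, then $p_D=p=p^+$ for all $D$, and $u^+=\tau(p)$. The same argument, with the box of a given promise, shows that the promise persists.
\end{proof}

\subsection{The forcing}

Assume $\CH$ from now on.

\begin{defi}
A condition of $\bbT$ is a triple $\bp=(a_\bp,\cI_\bp,\Gamma_\bp)$, consisting of a template, a countably based good ideal on its space, and a countable set of promises of that ideal. We require $\Gamma_\bp$ to witness goodness densely. That is, for each $s,K,J$, each type, and each rational $\varepsilon>0$, densely many requests $p$ occur in a promise from $\Gamma_\bp$ with $u$ positive and, in type (II), with an $\varepsilon$-fine box.

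Put $\bq\le\bp$ if $a_\bq\supseteq a_\bp$, the marginal of $\cI_\bq$ on $Z_{a_\bp}$ is $\cI_\bp$, and $\Gamma_\bq\supseteq\Gamma_\bp$. Write $P_\bp=\Bor(Z_{a_\bp})/\cI_\bp$.
\end{defi}

By the remark after Lemma~\ref{lem:hull}, any countable set of promises of a countably based good ideal can be enlarged to give a condition.

By $\CH$, any $\aleph_2$ conditions can be thinned to $\aleph_2$ conditions with templates $r\cup b_\xi$, where $r<b_\xi<b_{\xi'}$ for $\xi<\xi'$. Countably based ideals and countable sets of promises are coded by reals. So we can also arrange that the patterns $\bar b_\xi$ coincide and that the conditions agree under the resulting identifications. Call such a family \emph{uniform}.

\begin{lem}\label{lem:closed}
The forcing $\bbT$ is $\aleph_2$-cc and $\sigma$-closed. A descending sequence $\seq{\bp_n:n\in\omega}$ has a lower bound $\bp$ with $\bigcup_nP_{\bp_n}$ dense in $P_\bp$.
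\end{lem}
\begin{proof}
Two members of a uniform family are compatible by Lemma~\ref{lem:product}.

Given the sequence, put $a=\bigcup_na_{\bp_n}$. Forcing with $\bigcup_nP_{\bp_n}$ adds a point of $Z_a$. Its law $\cI$ is countably based and has the marginals $\cI_{\bp_n}$, and $\bigcup_nP_{\bp_n}$ is dense in $\Bor(Z_a)/\cI$. Each path $s$ of $a$ is a path of $a_{\bp_n}$ for all large $n$. Let $\cD_J$ be the union of the algebras $\cE_{s,J}$ computed for these templates. A promise in $\Gamma_{\bp_n}$ holds for all later ideals, so it is weakly tight in the sense of Lemma~\ref{lem:dense}. These promises supply the hypotheses of that lemma, since a set weakly tight for $p$ is weakly tight for every larger request. Hence $\cI$ is good and has all the promises in $\bigcup_n\Gamma_{\bp_n}$.
\end{proof}

For a $\bbT$-generic filter $H$, put $\bbP=\bigcup_{\bp\in H}P_\bp$. Each $P_\bp$ is completely embedded in $\bbP$, because its antichains are countable and so belong to $V$. A $\bbP$-generic filter thus gives an object $x$ such that $x\res a_\bp$ is generic for $\cI_\bp$ for every $\bp\in H$. The pairs $(\bp,A)$ with $A$ positive for $\cI_\bp$ are dense in $\bbT*\dot\bbP$.

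\begin{lem}\label{lem:ccc}
The forcing $\bbP$ is ccc in $V[H]$. Every real in the extension by $\bbT*\dot\bbP$ has the form $h(x\res a_\bp)$, with $\bp\in H$ and $h$ a Borel function coded in $V$.
\end{lem}
\begin{proof}
Let $\bp_0$ force that $\dot O$ is a maximal antichain. Using $\sigma$-closure, choose $\bp_{n+1}\le\bp_n$ so that each member of a countable dense subset of $P_{\bp_n}$ is compatible with an element of $P_{\bp_{n+1}}$ that $\bp_{n+1}$ forces into $\dot O$. Let $\bp$ be the bound from Lemma~\ref{lem:closed}. The countably many chosen elements are predense in $P_\bp$, so $\bp$ forces that they exhaust $\dot O$.

A nice $\bbP$-name for a real therefore involves only countably many conditions. They lie in a single $P_\bp$ with $\bp\in H$, and the name belongs to $V$.
\end{proof}

\subsection{Conclusion}

\begin{thm}\label{thm:model}
Assume $\CH$. Then $\bbT*\dot\bbP$ preserves cardinals and forces
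\[
\UN\subseteq[2^\omega]^{\le\aleph_1},\qquad\non(\meager)=\non(\nul)=\aleph_1,\qquad\frakd=\frakc=\aleph_2.
\]
\end{thm}
\begin{proof}
Lemmas~\ref{lem:closed} and~\ref{lem:ccc} show that cardinals are preserved and that $\frakc\le\aleph_2$.

\medskip
\noindent\textbf{Claim 1.} $\frakd=\aleph_2$ in the extension.

Apply Lemma~\ref{lem:create} with $r$ empty and $b$ a single Cohen coordinate, and then Lemma~\ref{lem:product}. By density, there are cofinally many $\gamma<\omega_2$ for which $x_\gamma$ is a continuous injection $\Omega\to2^\omega$, and some condition in $H$ forces this. For such a $\gamma$ and a cylinder $D$, let $c_\gamma(D)$ be the least $l$ such that no $\sigma\in2^l$ is an initial segment of $x_\gamma(t)$ for more than half of the $t\in D$. It exists by injectivity.

Consider $\aleph_1$ functions from the countable set of cylinders to $\omega$. By Lemma~\ref{lem:ccc}, we can choose $\gamma$ as above so that each of them is a ground model Borel function of countably many coordinates below $\gamma$. Let $g$ be one of them, and take $\bp\in H$ containing these coordinates and $\gamma$. Suppose that
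\[
p=[\forall D\ c_\gamma(D)\le g(D)]
\]
is positive for $\cI_\bp$. Goodness of the path $(\gamma)$ gives a nonempty box $C$ and a positive $u$ tight for $p$. Fix an index $w$ of $C$. There is a test $v\subseteq u$ on which $g(C_w)$ has a constant value $l$ and $z_w\res l$ is constant. At a point of $p\cap[\lambda_C(v)>1/2]$ we then have $c_\gamma(C_w)>l=g(C_w)$, which is impossible. Thus none of the given functions bounds $c_\gamma$ pointwise. Pointwise and eventual domination give the same cardinal $\frakd$, so the claim follows.

\medskip
\noindent\textbf{Claim 2.} No set of cardinality $\aleph_2$ is universally null in the extension.

Suppose $(\bp,A)$ forces that $\dot d_\xi$, for $\xi<\omega_2$, are distinct points of a universally null set. Choose $\bp_\xi\le\bp$ and Borel functions $h_\xi$ with
\[
(\bp_\xi,A)\forces\dot d_\xi=h_\xi(x\res a_{\bp_\xi}).
\]
Add to each $\bp_\xi$ a Cohen coordinate above $\xi$ and above all its other coordinates. After thinning and reindexing, the family is uniform, with templates $r\cup b_\xi$, and the Cohen coordinate lies in $b_\xi$. We may also assume that the $h_\xi$ are copies of one function $h$. Note that $a_\bp\subseteq r$. Write $y=x\res r$.

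The product of two of these conditions extends both. Hence, in the product,
\begin{equation}\label{eq:distinct}
A\cap[h(y,z)=h(y,z')]\text{ is small},
\end{equation}
where $z,z'$ are the two blocks. Also $z\ne z'$ is forced outright, because of the Cohen coordinates.

Let $\gamma=\sup\bigcup_{\xi<\omega_1}\dom b_\xi$, an ordinal of cofinality $\omega_1$. Apply Lemma~\ref{lem:create} to the common ideal of the $\bp_\xi$ and to $\gamma$. The function $x_\gamma$ is forced to be injective. Make the resulting ideal into a condition $\bq$ that records each of the common promises of the $\bp_\xi$, as follows.
\begin{enumerate}
\item[(a)] If its path starts in $b_\xi$, record its translation from Lemma~\ref{lem:create}(2).
\item[(b)] If its path starts in $r$ and its request does not depend on the block $b_\xi$, record it unchanged.
\item[(c)] Otherwise the path starts in $r$ and has length one, and the request is a set $p\subseteq Z_{r\cup b_\xi}$ of type (II). Record the promise with $p$ replaced by
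\[
p^*=[\lambda\{t:(y,x_\gamma(t))\in p\}>0].
\]
\end{enumerate}
By Fubini's theorem, for any Borel set $Y$ not depending on the random variable $t$,
\begin{equation}\label{eq:star}
p^*\cap Y\text{ is positive}\quad\Longleftrightarrow\quad[(y,x_\gamma(t))\in p]\cap Y\text{ is positive}.
\end{equation}
Together with Lemma~\ref{lem:create}(1), this shows that the tuples in (c) are indeed promises. By (b), we have $\bq\le\bp$.

Let $\dot\mu$ name the image of $\lambda$ under $t\mapsto h(y,x_\gamma(t))$. By \eqref{eq:distinct} and Lemma~\ref{lem:create}(1), $(\bq,A)$ forces that $\dot\mu\times\dot\mu$ vanishes on the diagonal, so that $\dot\mu$ is atomless. Some $(\bq',A')\le(\bq,A)$ therefore forces that a $\dot\mu$-null $G_\delta$ set $\dot N$ contains every $\dot d_\xi$. By Lemma~\ref{lem:ccc}, we may assume that $\dot N$ is the section at $x\res a'$ of a ground model Borel set $N\subseteq Z_{a'}\times2^\omega$, where $a'=a_{\bq'}$. It follows that
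\begin{equation}\label{eq:null}
A'\cap[\lambda\{t:h(y,x_\gamma(t))\in N_{x\res a'}\}>0]\in\cI_{\bq'}.
\end{equation}

Since $a'$ is countable, there is $\xi<\omega_1$ with $a'\res\gamma<b_\xi$. Apply Lemma~\ref{lem:insert} to $\cI_{\bq'}$ and $b_\xi$. The good ideal $\cI^+$ has $\cI_{\bq'}$ as a marginal, and it has $\cI_{\bp_\xi}$ as a marginal by Lemma~\ref{lem:create}(1). It has all the promises in $\Gamma_{\bq'}\supseteq\Gamma_\bq$. It therefore has those in $\Gamma_{\bp_\xi}$: use the last assertion of Lemma~\ref{lem:insert} for (a), and \eqref{eq:star} for (c). By \eqref{eq:null}, the set
\[
B=A'\cap[h(y,x\res b_\xi)\in N_{x\res a'}]
\]
is small for $\cI^+$.

Apply Lemma~\ref{lem:hull} to $\cI^+$, with a model containing $\bq'$, $\bp_\xi$, and $B$. We obtain a condition $\bq''\le\bq',\bp_\xi$ for which $B$ is still small. Then $(\bq'',A')$ forces $\dot d_\xi\notin\dot N$. This contradiction proves the claim.

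\medskip
There is always a universally null set of cardinality $\non(\nul)$ \cite{Grz}, so Claim~2 gives $\non(\nul)=\aleph_1$. Finally, suppose a code for a meager set is a Borel function of $x\res a_\bp$. A Cohen coordinate added at an unused $\xi<\omega_1$ is forced to avoid that set. By density, the $2^\omega$-components of the coordinates below $\omega_1$ form a nonmeager set. Hence $\non(\meager)=\aleph_1$.
\end{proof}

\begin{cor}\label{cor:cichon}
Assume that $\ZFC$ is consistent, and let $\mathfrak x$ be one of the ten cardinals in Cicho\'n's diagram. Then $\ZFC$ proves that there is a universally null set of cardinality $\mathfrak x$ if and only if $\mathfrak x$ is one of
\[
\add(\nul),\quad\add(\meager),\quad\frakb,\quad\cov(\meager),\quad\non(\nul).
\]
\end{cor}
\begin{proof}
Each listed cardinal is at most $\frakb$ or at most $\non(\nul)$, so \cite{Grz,Rec} apply. Theorem~\ref{thm:model} excludes $\frakd$, $\cof(\meager)$, and $\cof(\nul)$. The random model excludes $\cov(\nul)$ and $\non(\meager)$, since both equal $\aleph_2$ there and no universally null set has that size \cite{Mil83,LNS}.
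\end{proof}

\section{Discussion}\label{sec:discussion}

By Theorem~\ref{thm:model}, a hypothesis that holds in the Miller model and yields a universally null set of size continuum must go beyond Cicho\'n's diagram. The inequality $\mathfrak u<\mathfrak g$ is a natural candidate.

\begin{question}
Does $\mathfrak u<\mathfrak g$ imply that there is a universally null set of cardinality $\frakc$?
\end{question}

Our product lemma requires the common part of two conditions to be an initial segment of both. This is why we used $\omega_2$ as the index set.

\begin{question}
Is $\UN\subseteq[2^\omega]^{\le\aleph_1}$ consistent with $\frakd\ge\aleph_3$?
\end{question}

Lemma~\ref{lem:thin} uses the absence of dominating reals. Our argument therefore leaves open the question in \cite[Section~6]{Goto} about $\cov(\UN)$ in the Laver and Mathias models.

\begin{thebibliography}{GKSW14}

\bibitem[Bar02]{Bar}
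T.~Bartoszy\'nski, \emph{On perfectly meager sets}, Proc. Amer. Math. Soc. 130 (2002), 1189--1195.

\bibitem[Bau83]{Bau}
J.~E. Baumgartner, \emph{Iterated forcing}, in: Surveys in Set Theory, London Math. Soc. Lecture Note Ser. 87, Cambridge University Press, 1983, 1--59.

\bibitem[Bre05]{Bre}
J.~Brendle, \emph{Templates and iterations}, RIMS K\^oky\^uroku 1423 (2005), 1--12.

\bibitem[BL17]{BL}
J.~Brendle and P.~Larson, \emph{Nonmeager universally null sets}, unpublished note, 2017; quoted from \cite{Goto}.

\bibitem[GKSW14]{GKSW}
M.~Goldstern, J.~Kellner, S.~Shelah, and W.~Wohofsky, \emph{Borel conjecture and dual Borel conjecture}, Trans. Amer. Math. Soc. 366 (2014), 245--307.

\bibitem[Got26]{Goto}
T.~Goto, \emph{Forcing and cardinal invariants of universally null sets}, arXiv:2607.12936, 2026.

\bibitem[Grz80]{Grz}
E.~Grzegorek, \emph{Solution of a problem of Banach on $\sigma$-fields without continuous measures}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. 28 (1980), 7--10.

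\bibitem[HSZ25]{HSZ}
V.~Haberl, P.~Szewczak, and L.~Zdomskyy, \emph{Universally meager sets in the Miller model and similar ones}, arXiv:2512.15490, 2025.

\bibitem[LNS10]{LNS}
P.~Larson, I.~Neeman, and S.~Shelah, \emph{Universally measurable sets in generic extensions}, Fund. Math. 208 (2010), 173--192.

\bibitem[Lav76]{Lav}
R.~Laver, \emph{On the consistency of Borel's conjecture}, Acta Math. 137 (1976), 151--169.

\bibitem[Mil83]{Mil83}
A.~W. Miller, \emph{Mapping a set of reals onto the reals}, J. Symbolic Logic 48 (1983), 575--584.

\bibitem[Mil84]{Mil84}
A.~W. Miller, \emph{Rational perfect set forcing}, in: Axiomatic Set Theory, Contemp. Math. 31, Amer. Math. Soc., 1984, 143--159.

\bibitem[Myc64]{Myc}
J.~Mycielski, \emph{Independent sets in topological algebras}, Fund. Math. 55 (1964), 139--147.

\bibitem[Rec01]{Rec}
I.~Rec\l aw, \emph{On a construction of universally small sets}, Real Anal. Exchange 27 (2001/02), 321--323.

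\bibitem[She00]{She}
S.~Shelah, \emph{Covering of the null ideal may have countable cofinality}, Fund. Math. 166 (2000), 109--136.

\end{thebibliography}
\end{document}
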